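\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\End{End}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Div{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Poisson metrics and analytic stability over arbitrary noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Poisson metric equation for an arbitrary connection over an arbitrary noncompact Riemannian manifold, starting from a background metric with integrable error. A solution asymptotic to the background exists if and only if the manifold is nonparabolic or the bundle is analytically polystable. We describe all such solutions and show that both the hypothesis and the resulting estimate are optimal. We also treat Higgs bundles, and obtain a nonabelian Hodge correspondence on every parabolic Riemann surface.
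\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Consider a real or complex vector bundle $E$ of rank $r$, with a connection $D$, over a Riemannian manifold $(M,g)$. Each fiber metric $H$ determines a decomposition $D=D_H+\psi_H$, in which $D_H$ preserves $H$ and $\psi_H$ is self-adjoint. Put
\begin{equation}
T_H=D_H^\ast\psi_H,\qquad \Phi_H=T_H-\frac{\tr T_H}{r}\id_E .
\end{equation}
The metric $H$ is \emph{harmonic} if $T_H=0$ and \emph{Poisson} if $\Phi_H=0$. The bundle is \emph{simple} if it has no $D$-invariant sub-bundle other than $0$ and $E$.

When $M$ is compact, a harmonic metric exists exactly when $(E,D)$ is a direct sum of simple bundles. This is due to Donaldson \cite{Do87} and Corlette \cite{Co88} for flat connections, and to Wu-Zhang \cite{WZ23} in general. Together with the work of Hitchin \cite{Hi87} and Simpson \cite{Si88,Si92}, it gives the nonabelian Hodge correspondence.

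When $M$ is noncompact, the behavior at infinity is prescribed by a background metric $K$, and simplicity gives way to Simpson's analytic stability \cite{Si88}. Punctured Riemann surfaces were treated by Simpson \cite{Si90} and by Collins-Jacob-Yau \cite{CJY}, who introduced Poisson metrics. For holomorphic bundles, Mochizuki \cite{Mo20} weakened Simpson's conditions on the base to the following one.

\begin{assumption}\label{ass}
There is a function $0\le\phi\in L^1(M)$ such that every bounded $f\ge0$ with $\Delta f\ge-B\phi$ satisfies $\sup f\le C(B)(1+\int_Mf\phi)$. Every bounded subharmonic function is harmonic.
\end{assumption}

The general result for flat bundles is the following. We write $h=K^{-1}H$.

\begin{theorem}[Wu-Zhang {\cite[Theorem 1.3]{WZ21}}]\label{thmWZ}
Suppose that $M$ satisfies Assumption \ref{ass}, and that it either has an exhaustion function with integrable Laplacian or is complete of finite volume. Let $|T_K|\le C\phi$. If $D$ is flat and $K$-analytically stable, there is a unique Poisson metric with $\det h=1$, $|h|\in L^\infty$ and $|Dh|\in L^2$. If such a metric exists and $\End(E)$ has only scalar parallel sections, then $D$ is $K$-analytically stable.
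\end{theorem}

More recently, Geng-Shen-Zhang \cite{GSZ} treated simple projectively flat bundles over Gauduchon manifolds satisfying Simpson's conditions. In another direction, it has long been known that no stability is needed if the error of $K$ has a finite Green potential. See Ding-Wang \cite{DW} for harmonic maps, and Ni-Ren \cite{NR} and Ni \cite{Ni} for holomorphic bundles.

\subsection{Main results}
We remove the flatness of $D$ and all conditions on $M$, replace the pointwise bound on $T_K$ by the integrability of $\Phi_K$, and obtain a necessary and sufficient condition. From now on $M$ is connected, noncompact and without boundary. It need not be complete.

Recall that $M$ is \emph{parabolic} if every bounded subharmonic function is constant, or equivalently if $M$ has no positive Green function \cite{Gr}. Fix a smooth compactly supported function $q\ge0$, with $q\not\equiv0$ if $M$ is parabolic and $q\equiv0$ otherwise. Let $G$ be the minimal Green operator of $q-\Delta$. We call $K$ \emph{admissible} if $G|\Phi_K|<\infty$. By Lemma \ref{green}, this always holds if $\Phi_K\in L^1$, and on a parabolic manifold it is equivalent to $\Phi_K\in L^1$.

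In this generality $h$ cannot be expected to be bounded. The right substitute is a Phragm\'en-Lindel\"of condition on the pointwise distance $\dist(H,K)=|\log h|$.

\begin{defn}
A continuous function $v$ on $M$ is \emph{negligible} if there is a positive continuous superharmonic function $\rho$, defined outside a compact set, such that $v/\rho\to0$ at infinity. We say that $H$ is \emph{asymptotic} to $K$, and write $H\sim K$, if $\dist(H,K)$ is negligible.
\end{defn}

Negligible functions form a vector space, so $\sim$ is an equivalence relation. Functions tending to zero are always negligible, and bounded functions are negligible if $M$ is parabolic. On $\mathbb R^2$, so is every function which is $o(\log|x|)$. Stability and polystability are defined in Section \ref{secstab}.

\begin{theorem}\label{thm1}
Let $(E,D)$ be a vector bundle with an arbitrary connection over $M$, and let $K$ be admissible.
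\begin{enumerate}
\item Suppose that $M$ is parabolic. There is a Poisson metric $H\sim K$ with $\det h=1$ if and only if $(E,D)$ is $K$-polystable. Every such metric satisfies
\begin{equation}\label{estimate}
|\log h|\le 2G|\Phi_K|+C
\end{equation}
for some constant $C$. If $H$ is one of them, the others are exactly the metrics $He^s$, where $s$ is $D$-parallel, $H$-self-adjoint and trace-free. The metric $H$ is unique if and only if $(E,D)$ is $K$-stable.
\item Suppose that $M$ is nonparabolic. There is exactly one Poisson metric $H\sim K$ with $\det h=1$, and it satisfies \eqref{estimate} with $C=0$.
\end{enumerate}
\end{theorem}

Poisson metrics are admissible, so Theorem \ref{thm1} decides every asymptotic class. A class contains a Poisson metric if and only if it contains an admissible metric, for which $E$ is polystable in the parabolic case. Part (2) follows the method of \cite{DW,NR,Ni}, with an interior estimate that does not use flatness. The main content is part (1).

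The first corollary contains the noncompact case of Theorem \ref{thmWZ}.

\begin{corollary}\label{cor1}
Suppose that $M$ satisfies Assumption \ref{ass} and $|\Phi_K|\le B\phi$, and let $D$ be arbitrary. There is a Poisson metric with $\det h=1$ and $|h|\in L^\infty$ if and only if $(E,D)$ is $K$-polystable. Such a metric satisfies $|Dh|\in L^2$, and it is unique if and only if $(E,D)$ is $K$-stable.
\end{corollary}

\begin{corollary}\label{cor2}
Let $M$ be parabolic and $T_K\in L^1$. There is a harmonic metric $H\sim K$ if and only if $(E,D)$ is $K$-polystable and $\int_M\tr T_K=0$.
\end{corollary}

The only hypothesis left in Theorem \ref{thm1} is admissibility. The next theorem shows that it cannot be weakened on any manifold of dimension at least two, and that \eqref{estimate} is attained. Note that a simple bundle has no sub-bundle which could violate stability.

\begin{theorem}\label{thm2}
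Let $\dim M\ge2$.
\begin{enumerate}
\item There are simple bundles of rank two over $M$ which have a parallel frame outside a compact set. For each of them and each smooth $\phi\ge0$, there is a metric $K$, with $|\Phi_K|=\phi$ outside a compact set, which has the following property. If $G\phi=\infty$, no Poisson metric is asymptotic to $K$. If $G\phi<\infty$, the metric of Theorem \ref{thm1} satisfies $|\log h|=2G|\Phi_K|+O(1)$.
\item There is a simple bundle of rank two over $M$ which has no Poisson metric at all.
\end{enumerate}
\end{theorem}

Part (1) applies in particular to flat bundles, such as a simple flat bundle on a closed surface of genus two with one point removed. Part (2) shows that the compact theorem of \cite{WZ23} fails on every noncompact manifold of dimension at least two. The connection in part (2) is not flat. We do not know whether a flat example exists.

We turn to Higgs bundles. Let $M$ be K\"ahler and let $(E,\ol\pa_E,\theta)$ be a Higgs bundle. Write $D''=\ol\pa_E+\theta$ and $D'_H=\pa_H+\theta^{\ast H}$. In this setting we put $T_H=-\sqrt{-1}\Lambda(D''+D_H')^2$. Its trace-free part $\Phi_H$ vanishes exactly when $H$ is Hermitian-Einstein.

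\begin{theorem}\label{thm3}
Theorem \ref{thm1} and Corollaries \ref{cor1} and \ref{cor2} hold for Higgs bundles over any connected noncompact K\"ahler manifold. Here $D$ is replaced by $\sqrt2D''$, invariant sub-bundles by saturated Higgs subsheaves, and the Poisson and harmonic equations by $\Phi_H=0$ and $T_H=0$.
\end{theorem}

This extends the existence theorems of \cite{Si88,Mo20}. Mochizuki \cite{Mo20} asked whether stability passes from $K$ to $H$ without further conditions. Wu-Zhang \cite{WZ24} proved this, with uniqueness and a converse to existence, for Zariski open subsets of compact K\"ahler manifolds and for several other models. The proof of Theorem \ref{thm3} gives it on every parabolic K\"ahler manifold.

Finally, fix a Hermitian bundle $(E,K)$. Let $\mathcal F_K$ be the set of flat connections on $E$ which are $K'$-polystable for some $K'\sim K$ with $T_{K'}\in L^1$ and $\int_M\tr T_{K'}=0$. Define the set $\mathcal H_K$ of Higgs structures in the same way. By Proposition \ref{invariance}, stability does not depend on the choice of $K'$.

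\begin{theorem}\label{thm4}
Let $M$ be a parabolic K\"ahler manifold.
\begin{enumerate}
\item If $\dim_{\mathbb C}M=1$, the map $D\mapsto(D_H^{0,1},\psi_H^{1,0})$, where $H\sim K$ is harmonic, is a well-defined bijection $\mathcal F_K\to\mathcal H_K$. It matches the stable objects on the two sides.
\item In any dimension, let $D$ be flat with $\Phi_K\in L^1$, and let $H$ be a Poisson metric with $\det h=1$ and $|h|\in L^\infty$. Suppose that $(D_H^{0,1},\psi_H^{\perp,1,0})$ is a Higgs structure, where $\perp$ denotes the trace-free part. Then $K$ is admissible for this Higgs bundle, which is $K$-polystable. It is $K$-stable if and only if $D$ is.
\end{enumerate}
\end{theorem}

For curves, \cite[Theorem 1.5]{WZ21} gives a map in each direction under the hypotheses of Theorem \ref{thmWZ}. Part (2) answers the question raised after that theorem.

The proof of Theorem \ref{thm1} starts from Dirichlet problems on an exhaustion, as in \cite{Mo20,WZ21}. It finds a destabilizing sub-bundle by the rescaling argument of Uhlenbeck-Yau \cite{UY} and Simpson \cite{Si88}. Two changes make Assumption \ref{ass} unnecessary. We normalize $\log h$ on a fixed compact set, and we test the equation against bounded monotone functions of $\log h$, a matrix version of the truncations used for scalar equations with $L^1$ data \cite{BG}. For the converse we compare degrees through $\log\det$, as in \cite{WZ21}, using a Stokes formula which needs no bound on the gradient.

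\subsection{Organization}
Section 2 contains the potential theory, the notion of stability and the basic identity. Theorem \ref{thm1} is proved in Section 3. The remaining results are proved in Section 4.

\section{Preliminaries}
\subsection{Potential theory on the base space}
Put $L=q-\Delta$. Fix an exhaustion $M_1\Subset M_2\Subset\cdots$ by connected open sets with smooth boundary, such that $\supp q\subset M_1$. For a continuous function $\eta$, let $G_j\eta$ solve $Lu=\eta$ in $M_j$ with zero boundary values, and extend it by zero. Let $P_jv$ solve $Lu=0$ in $M_j$ with the boundary values of $v$. Differential inequalities are meant in the sense of distributions. If $v$ is continuous and $Lv\le\eta$, then
\begin{equation}\label{riesz}
v\le P_jv+G_j\eta\quad\text{on }M_j,
\end{equation}
with equality if $Lv=\eta$.

For $\eta\ge0$, the functions $G_j\eta$ increase to $G\eta$. By Harnack's inequality, either $G\eta\equiv\infty$, or the convergence is locally uniform and $G\eta$ is the least nonnegative solution of $Lu=\eta$. We extend $G$ linearly to those $\eta$ with $G|\eta|<\infty$.

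\begin{lemma}\label{green}
Let $\eta\ge0$ be continuous.
\begin{enumerate}
\item If $M$ is parabolic, then $Gq=1$ and $\int_MqG\eta=\int_M\eta$. Thus $G\eta<\infty$ if and only if $\eta\in L^1$.
\item On any $M$, the function $G\eta$ is finite if $\eta\in L^1$, and bounded if $\eta$ has compact support.
\item If $G\eta$ is finite, it is negligible. In particular, constants are negligible if $M$ is parabolic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $0\le Gq\le1$ and $\Delta(1-Gq)=q(1-Gq)\ge0$. So $1-Gq$ is constant, and this constant is zero. Now let $j\to\infty$ in $\int qG_j\eta=\int\eta G_jq$.

(2) Let $\eta_0\ge0$ be nonzero with compact support. Then $G\eta_0$ is finite, by (1) or by the existence of a Green function. The maximum principle bounds it by its maximum on $\supp\eta_0$. Moreover, $\int\eta_0G\eta=\int\eta G\eta_0\le\|\eta\|_{L^1}\sup G\eta_0$.

(3) We may assume that $u=G\eta$ is positive. The function $u-G_j\eta$ is continuous and nonnegative. It is superharmonic outside $\supp q$ and equals $u$ outside $M_j$. Choose $j_1<j_2<\cdots$ so that $\rho=\sum_k(u-G_{j_k}\eta)$ converges locally uniformly. Then $\rho$ is superharmonic outside $\supp q$, and $\rho\ge ku$ outside $M_{j_k}$.
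\end{proof}

\begin{lemma}\label{negl}
Let $v$ be negligible, and let $\eta\ge0$ be continuous with $G\eta<\infty$.
\begin{enumerate}
\item $P_j|v|\to0$ locally uniformly.
\item If $v\ge0$ and $\Delta v\ge-\eta$, then $v\le G\eta+l$, where $l=\max_{\supp q}v$, and $l=0$ if $q\equiv0$. In particular, a nonnegative negligible subharmonic function is constant, and it is zero if $M$ is nonparabolic.
\item If $v$ is smooth and $\Delta v\ge-\eta$, then $G|\Delta v|<\infty$. If moreover $M$ is parabolic, then $\Delta v\in L^1$ and $\int_M\Delta v=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $i$ so that the function $\rho$ attached to $v$ is defined near $M\setminus M_i$. If $M$ is parabolic, put $\gamma=1$. Otherwise put $\gamma=\min(1,cG\eta_0)$, with $\eta_0$ as above and $c$ so large that $\gamma=1$ on $\ol{M_i}$. In the second case $\gamma\not\equiv1$, because $\inf G\eta_0=0$ by minimality. In both cases $\gamma$ is superharmonic.

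Let $m_j=\max_{\ol{M_i}}P_j|v|$ and $\epsilon_j=\max_{\pa M_j}|v|/\rho$, so that $\epsilon_j\to0$. The maximum principle gives
\[
P_j|v|\le m_j\gamma+\epsilon_j\rho\quad\text{on }M_j\setminus M_i .
\]
It therefore suffices to show that $m_j\to0$. If not, a subsequence of $P_j|v|/m_j$ converges to a solution of $Lw=0$ with $0\le w\le\gamma\le1$ and $\max_{\ol{M_i}}w=1$. The strong maximum principle gives $w\equiv1$. This forces both $q\equiv0$ and $\gamma\equiv1$, which is impossible.

(2) We have $Lv\le\eta+lq$, so the bound follows from \eqref{riesz} and (1). If $\eta=0$, then $v$ either vanishes or attains its maximum.

(3) By \eqref{riesz},
\[
G_j(\Delta v)^+=G_j(\Delta v)^-+G_j(qv)+P_jv-v,
\]
and the right side is locally bounded as $j\to\infty$. Hence $G|\Delta v|<\infty$ and $v=G(qv-\Delta v)$. If $M$ is parabolic, integrate this against $q$. Lemma \ref{green} gives $\int qv=\int(qv-\Delta v)$.
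\end{proof}

\begin{lemma}\label{scalar}
Let $M$ be parabolic.
\begin{enumerate}
\item If $\eta\in L^1$ is smooth and $\int_M\eta=0$, then $\Delta f=\eta$ has a smooth negligible solution.
\item If $v$ is smooth and bounded below, $\Delta v\in L^1$ and $\int_M\Delta v=0$, then $v$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By elliptic estimates, $Af=G(qf)$ is a compact operator on $C(\ol{M_1})$. If $Af=f$, then $G(qf)$ is bounded and harmonic, so $f$ is constant. Thus the range of $1-A$ has codimension one. Since $\int qAf=\int qf$, this range is $\{w:\int qw=0\}$, and it contains $-G\eta$. Choose $f_0$ with $f_0-Af_0=-G\eta$, and put $f=G(qf_0-\eta)$. Then $f$ is negligible and equals $f_0$ on $\ol{M_1}$. Hence $Lf=qf-\eta$.

(2) We may assume $v\ge0$. By \eqref{riesz}, $P_jv$ converges to $w=v-GLv$, so $w\ge0$ and $Lw=0$. Also $\int qw=\int qv-\int Lv=0$. So $w$ vanishes somewhere, and hence everywhere. Therefore $v\le G|Lv|$.
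\end{proof}

\subsection{Stability of vector bundles}\label{secstab}
Let $X_i$ be a local orthonormal frame of $TM$. For an $\End(E)$-valued one-form $a$, put $\Div_Da=\sum_i(D_{X_i}a)(X_i)$, using the Levi-Civita connection on forms. Since $[\psi_K(X_i),\psi_K(X_i)]=0$, we have $T_K=-\Div_D\psi_K$.

Let $S$ be an invariant sub-bundle, with orthogonal projection $\pi_K$ and induced metric $K_S$. On $S\oplus S^\perp$ the connection is upper triangular, with off-diagonal entry $\beta$, and $|\beta|=|D\pi_K|$. The off-diagonal entries of $\psi_K$ are $\beta/2$ and $\beta^\ast/2$. The upper left block of $T_K=-\Div_D\psi_K$ therefore gives
\begin{equation}\label{gauss}
T_{K_S}=\pi_KT_K\pi_K+\frac12\sum_i\beta(X_i)\beta(X_i)^\ast .
\end{equation}

\begin{defn}
Let $\Phi_K\in L^1$. The \emph{normalized degree} of $S$ is
\begin{equation}\label{degree}
\begin{split}
\deg_0(S,K)&=-\int_M\Big(\tr T_{K_S}-\frac{\rank S}{r}\tr T_K\Big)\\
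&=-\int_M\Big(\tr(\pi_K\Phi_K)+\frac12|D\pi_K|^2\Big)\in[-\infty,\infty).
\end{split}
\end{equation}
We call $(E,D)$ \emph{$K$-stable} if $\deg_0(S,K)<0$ for every invariant $S$ with $0\ne S\ne E$. We call it \emph{$K$-polystable} if it is a direct sum, not necessarily orthogonal, of invariant sub-bundles $E_i$ such that $\deg_0(E_i,K)=0$ and $\deg_0(S,K)<0$ for every invariant $S$ with $0\ne S\subsetneq E_i$.
\end{defn}

If also $\tr T_K\in L^1$, this stability is the analytic stability of \cite{WZ21}. A conformal change of $K$ does not alter $\Phi_K$ or $\deg_0$.

\subsection{The basic identity}
Let $h=K^{-1}H=e^s$ and $\delta_K=D_K-\psi_K$. From the definition of $\psi_H$ one has $\psi_H=\psi_K-\frac12h^{-1}\delta_Kh$, see \cite[Section 2.3]{WZ21}. Hence
\begin{equation}\label{difference}
T_H-T_K=\frac12\Div_D(h^{-1}\delta_Kh).
\end{equation}
Norms are Hilbert-Schmidt norms with respect to $K$, except that $|\Phi_H|$ and $|D\pi_H|$ are taken with respect to $H$. At each point we take matrix entries in a $K$-orthonormal eigenbasis of $s$, with eigenvalues $\lambda_a$. Put
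\[
\Theta(t)=\frac{e^t-1}{t},\qquad f[x,y]=\frac{f(x)-f(y)}{x-y},
\]
both extended by continuity.

\begin{lemma}\label{identity}
Let $F\in C^\infty(\mathbb R)$ and $f=F'$. Then
\begin{equation}\label{key}
\Delta\tr F(s)=2\tr\big((T_H-T_K)f(s)\big)+Q_f(s),
\end{equation}
where
\[
Q_f(s)=\sum_{a,b}\Theta(\lambda_a-\lambda_b)f[\lambda_a,\lambda_b]\,|(Ds)_{ab}|^2 .
\]
In particular, $\Delta\log\det h=2\tr(T_H-T_K)$. If $\det h=1$, then
\begin{equation}\label{subh}
\Delta|s|\ge-2|\Phi_H|-2|\Phi_K| .
\end{equation}
\end{lemma}
\begin{proof}
The chain rule for matrix functions reads $(Df(s))_{ab}=f[\lambda_a,\lambda_b](Ds)_{ab}$, and it holds for $\delta_K$ as well. Since $\delta_Ks=(Ds)^\ast$, we get
\[
(h^{-1}\delta_Kh)_{ba}=\Theta(\lambda_a-\lambda_b)\ol{(Ds)_{ab}} .
\]
Hence $\tr(h^{-1}\delta_Kh\,f(s))=d\tr F(s)$. Taking the divergence and using \eqref{difference} gives \eqref{key}.

Now take $F(t)=t^2/2$ and suppose $\tr s=0$. Then $Q_f(s)\ge\sum_a|(Ds)_{aa}|^2$, so $|\frac12d|s|^2|^2\le|s|^2Q_f(s)$. It follows that
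\[
\Delta\sqrt{|s|^2+\epsilon}\ge\frac{2\tr((\Phi_H-\Phi_K)s)}{\sqrt{|s|^2+\epsilon}} .
\]
The endomorphism $s$ has the same norm for $H$ as for $K$. Letting $\epsilon\to0$ proves \eqref{subh}.
\end{proof}

\begin{proposition}\label{invariance}
Let $M$ be parabolic, and let $H\sim K$ both be admissible. Then $\deg_0(S,H)=\deg_0(S,K)$ for every invariant sub-bundle $S$.
\end{proposition}
\begin{proof}
Replacing $H$ by $(\det h)^{-1/r}H$, we may assume that $\det h=1$. Then $\tr T_H=\tr T_K$. Put $v=\log\det(K_S^{-1}H_S)$. The eigenvalues of $K_S^{-1}H_S$ lie between the extreme eigenvalues of $h$. So $|v|\le r\dist(H,K)$, and $v$ is negligible. By Lemma \ref{identity} on $S$ and \eqref{gauss},
\[
\frac12\Delta v=\tr(\pi_H\Phi_H)+\frac12|D\pi_H|^2-\tr(\pi_K\Phi_K)-\frac12|D\pi_K|^2 .
\]
If $\deg_0(S,K)$ is finite, then $(\Delta v)^-\in L^1$. Lemma \ref{negl}(3) gives $\Delta v\in L^1$ and $\int\Delta v=0$, so the degrees agree. By symmetry, they also agree if $\deg_0(S,H)$ is finite. In the remaining case both are $-\infty$.
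\end{proof}

\section{Analytic stability and existence of Poisson metrics}
In this section $K$ is admissible. We use the solution of the Dirichlet problem, which is known for arbitrary connections.

\begin{proposition}[{\cite[Proposition 3.4]{WZ21}}]\label{dirichlet}
On $\ol{M_j}$ there is a unique smooth Poisson metric $H_j$ with $\det H_j=\det K$ and $H_j=K$ on $\pa M_j$.
\end{proposition}

Write $h_j=K^{-1}H_j=e^{s_j}$. Put $l_j=\max_{\supp q}|s_j|$, and $l_j=0$ if $q\equiv0$. By \eqref{subh} we have $L|s_j|\le2|\Phi_K|+l_jq$, so \eqref{riesz} gives
\begin{equation}\label{c0}
|s_j|\le2G|\Phi_K|+l_j\quad\text{on }M_j .
\end{equation}

The interior estimate in \cite{WZ21} comes from the Bochner formula of a flat connection. We use instead a blow-up argument, in the spirit of Donaldson \cite{Do85}.

\begin{proposition}\label{compactness}
If $l_j$ is bounded along a subsequence, then a further subsequence of $H_j$ converges in $C^\infty_{\mathrm{loc}}$ to a Poisson metric $H\sim K$ with $\det h=1$.
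\end{proposition}
\begin{proof}
By \eqref{c0}, the matrices $h_j^{\pm1}$ are locally uniformly bounded. Work on a relatively compact coordinate ball $B$, in a $K$-orthonormal frame. By \eqref{difference} the equation is $\Div_D(h_j^{-1}\delta_Kh_j)=-2\Phi_K$, which has the form
\begin{equation}\label{local}
g^{ik}(\pa_i\pa_kh_j-\pa_ih_j\,h_j^{-1}\pa_kh_j)=R(x,h_j,\pa h_j),
\end{equation}
with $R$ smooth and affine in its last argument.

We claim that $\dist(x,\pa B)|\pa h_j(x)|$ is uniformly bounded on $B$. Otherwise, let $x_j$ maximize it, put $\kappa_j=|\pa h_j(x_j)|$, and consider $\hat h_j(y)=h_j(x_j+y/\kappa_j)$. Along a subsequence, $|\pa\hat h_j|\le2$ on balls whose radii tend to infinity, and $|\pa\hat h_j(0)|=1$. By \eqref{local} and the $L^p$ estimates, a subsequence converges in $C^1_{\mathrm{loc}}$. After a linear change of variables, the limit $\hat h$ is a nonconstant map on $\mathbb R^n$ such that $\hat h^{\pm1}$ are bounded and
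\[
\Delta\hat h=\sum_i\pa_i\hat h\,\hat h^{-1}\pa_i\hat h\ge0,\qquad
\Delta\hat h^{-1}=\hat h^{-1}(\Delta\hat h)\hat h^{-1}\ge0 .
\]

For a bounded subharmonic function $u$ on $\mathbb R^n$, the averages over $B_t(0)$ tend to $\sup u$. Indeed, for $t>|x|$ the average of $\sup u-u$ over $B_t(0)$ is at most $2^n$ times its average over $B_{2t}(x)$, hence at most $2^n(\sup u-u(x))$. Apply this to $u=(\hat he,e)$ for all constant vectors $e$. The averages of $\hat h$ then tend to a matrix $A$ with $\hat h\le A$. It follows that the averages of $|A-\hat h|$ tend to zero, and so those of $\hat h^{-1}$ tend to $A^{-1}$. The same argument now gives $\hat h^{-1}\le A^{-1}$. Thus $\hat h\equiv A$, a contradiction.

The claim, the $L^p$ estimates and the Schauder estimates give local bounds on all derivatives. The limit is asymptotic to $K$ by \eqref{c0} and Lemma \ref{green}.
\end{proof}

\begin{proposition}\label{stablecase}
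If $M$ is parabolic and $(E,D)$ is $K$-stable, then $l_j$ is bounded.
\end{proposition}
\begin{proof}
Suppose that $l_j\to\infty$ along a subsequence, and put $\sigma_j=s_j/l_j$. By \eqref{c0},
\begin{equation}\label{sigmabound}
|\sigma_j|\le1+2l_j^{-1}G|\Phi_K| .
\end{equation}

\emph{Step 1: a truncated identity.} Let $\chi$ be a smooth bounded nondecreasing function on $\mathbb R$. For a self-adjoint $\sigma$ with eigenvalues $\mu_a$, and for $l>0$, put
\[
R_{l,\chi}(\sigma)=\sum_{a,b}\Big(\int_0^le^{\tau(\mu_a-\mu_b)}d\tau\Big)\chi[\mu_a,\mu_b]\,|(D\sigma)_{ab}|^2 .
\]
This is nonnegative and nondecreasing in $l$. For $f(t)=\chi(t/l_j)$ we have $Q_f(s_j)=R_{l_j,\chi}(\sigma_j)$. On $\pa M_j$ we have $s_j=0$, so $d\tr F(s_j)=f(0)\,d\tr s_j=0$ there. Also $T_{H_j}-T_K=-\Phi_K$. Integrating \eqref{key} gives
\begin{equation}\label{truncated}
\int_{M_j}R_{l_j,\chi}(\sigma_j)=2\int_{M_j}\tr\big(\Phi_K\chi(\sigma_j)\big).
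\end{equation}
The integrand on the right is dominated by a fixed multiple of $|\Phi_K|\in L^1$.

\emph{Step 2: passage to the limit.} Take $\chi=\arctan$. By \eqref{sigmabound}, on each compact set we have $R_{l_j,\chi}(\sigma_j)\ge c|D\sigma_j|^2$ for large $j$, with $c>0$. So $\sigma_j$ is bounded in $W^{1,2}_{\mathrm{loc}}$. A subsequence converges to a trace-free self-adjoint $\sigma$ with $|\sigma|\le1$, weakly in $W^{1,2}_{\mathrm{loc}}$, strongly in $L^2_{\mathrm{loc}}$ and almost everywhere. Since $\Delta|\sigma_j|\ge-2|\Phi_K|/l_j$, the local maximum principle \cite[Theorem 8.17]{GT} gives
\[
1=\max_{\supp q}|\sigma_j|\le C\big(\|\sigma_j\|_{L^2(M_1)}+l_j^{-1}\big).
\]
Hence $\sigma\ne0$.

Now fix any $\chi$ as in Step 1, and fix $l$. We can write $R_{l,\chi}(\sigma)=|A(\sigma)D\sigma|^2$, where the operator $A(\sigma)$ depends continuously on $\sigma$. Then $A(\sigma_j)D\sigma_j$ converges to $A(\sigma)D\sigma$ weakly in $L^2_{\mathrm{loc}}$. Use monotonicity in $l$ and lower semicontinuity on the left of \eqref{truncated}, and dominated convergence on the right. We obtain
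\begin{equation}\label{limit}
\int_MR_{l,\chi}(\sigma)\le2\int_M\tr\big(\Phi_K\chi(\sigma)\big)\quad\text{for all }l>0 .
\end{equation}

\emph{Step 3: the sub-bundle.} As $l\to\infty$, the integral $\int_0^le^{\tau t}d\tau$ increases to $\infty$ if $t\ge0$, and to $1/|t|$ if $t<0$. So \eqref{limit} with $\chi=\arctan$ shows that, almost everywhere,
\begin{equation}\label{triangular}
(D\sigma)_{ab}=0\quad\text{whenever }\mu_a\ge\mu_b .
\end{equation}
In particular, $d\tr\sigma^k=k\sum_a\mu_a^{k-1}(D\sigma)_{aa}=0$ for all $k$. The eigenvalues of $\sigma$ are therefore constant. They are not all equal, because $\tr\sigma=0$ and $\sigma\ne0$.

Let $\mu$ be the least eigenvalue. Choose $\chi$ equal to $-1$ near $\mu$ and to $0$ near the other eigenvalues. Then $\pi=-\chi(\sigma)$ is an orthogonal projection of class $W^{1,2}_{\mathrm{loc}}$, and $0<\rank\pi<r$. By \eqref{triangular}, the entry $(D\pi)_{ab}$ vanishes unless $\mu_a=\mu<\mu_b$, and in that case it equals $-(D\sigma)_{ab}/(\mu_b-\mu_a)$. Thus $(1-\pi)D\pi=0$, and $R_{l,\chi}(\sigma)$ increases to $|D\pi|^2$. So \eqref{limit} becomes
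\begin{equation}\label{destab}
\int_M\Big(\tr(\pi\Phi_K)+\frac12|D\pi|^2\Big)\le0 .
\end{equation}

The equation $(1-\pi)D\pi=0$ says that $(1-\pi)D_K\pi=-(1-\pi)\psi_K\pi$. Since $\pi=\pi^\ast=\pi^2$, adding the adjoint gives
\[
D_K\pi=-(1-\pi)\psi_K\pi-\pi\psi_K(1-\pi).
\]
Hence $\pi$ is locally Lipschitz, and by iteration it is smooth. Its image $S$ is an invariant sub-bundle. By \eqref{destab} we have $\deg_0(S,K)\ge0$, which contradicts stability.
\end{proof}

In the polystable case the summands need not be $K$-orthogonal, and the angles between them may tend to zero. The condition on the degrees controls how fast this happens.

\begin{proposition}\label{polystablecase}
If $M$ is parabolic and $(E,D)$ is $K$-polystable, there is a Poisson metric $H\sim K$ with $\det h=1$.
\end{proposition}
\begin{proof}
Let $E=\bigoplus_{i=1}^mE_i$ be as in the definition, with ranks $r_i$ and induced metrics $K_i$. Put
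\[
\tau_i=\tr T_{K_i}-\frac{r_i}{r}\tr T_K .
\]
Since $\deg_0(E_i,K)=0$, we have $\tau_i\in L^1$ and $\int\tau_i=0$. Moreover, \eqref{degree} and \eqref{gauss} show that $\Phi_{K_i}\in L^1$. As $\int\tau_i=0$, a sub-bundle of $E_i$ has the same normalized degree in $(E_i,K_i)$ as in $(E,K)$. So $E_i$ is $K_i$-stable.

We claim that $K'=\bigoplus K_i$ is asymptotic to $K$. By the Cauchy-Schwarz inequality, $K\le mK'$. Hence $v=\log\det(K^{-1}K')$ is bounded below, and the eigenvalues of $\log(K^{-1}K')$ lie in $[-\log m,\,v+r\log m]$. Lemma \ref{identity} gives $\Delta v=2\sum\tau_i$. So $v$ is negligible by Lemma \ref{scalar}(2), and the claim follows.

By Propositions \ref{compactness} and \ref{stablecase}, each $E_i$ has a Poisson metric $H^{(i)}\sim K_i$ with the same determinant as $K_i$. Thus
\[
T_{H^{(i)}}=\Big(\frac{\tr T_K}{r}+\frac{\tau_i}{r_i}\Big)\id_{E_i}.
\]
Use Lemma \ref{scalar}(1) to choose negligible functions $f_i$ with $\Delta f_i=-2\tau_i/r_i$. Then $H'=\bigoplus e^{f_i}H^{(i)}$ satisfies $T_{H'}=\frac{\tr T_K}{r}\id_E$ and $H'\sim K'\sim K$. The metric $H=\det(K^{-1}H')^{-1/r}H'$ has the required properties.
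\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm1}}}]
If $M$ is nonparabolic, then $l_j=0$ and Proposition \ref{compactness} gives existence. If $M$ is parabolic, Proposition \ref{polystablecase} gives existence for polystable bundles.

Now let $H\sim K$ be any Poisson metric with $\det h=1$. The estimate \eqref{estimate} follows from \eqref{subh} and Lemma \ref{negl}(2), with $C=0$ in the nonparabolic case.

Let $H'=He^s$ be a second such metric. By \eqref{subh}, the negligible function $|s|$ is subharmonic. It is therefore constant, and it is zero if $M$ is nonparabolic. This proves (2). If $M$ is parabolic, apply \eqref{key} to $H$ and $H'$ with $F(t)=t^2/2$. It gives $Q_f(s)=0$, so $Ds=0$. Conversely, let $s$ be parallel, $H$-self-adjoint and trace-free. Then $|s|$ is constant and $\delta_He^s=0$. So $He^s$ is a Poisson metric asymptotic to $K$, with the same determinant.

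Finally, let $M$ be parabolic. For every invariant $S$, Proposition \ref{invariance} gives
\begin{equation}\label{degformula}
\deg_0(S,K)=\deg_0(S,H)=-\frac12\int_M|D\pi_H|^2 .
\end{equation}
So $\deg_0(S,K)\le0$, with equality exactly when the $H$-orthogonal complement of $S$ is invariant. Take an $H$-orthogonal decomposition of $E$ into as many nonzero invariant sub-bundles as possible. By \eqref{degformula}, it exhibits $E$ as $K$-polystable.

The same formula shows that $E$ fails to be $K$-stable exactly when there is a parallel $H$-orthogonal projection other than $0$ and $\id_E$. This happens exactly when there is a nonzero parallel $s$ which is $H$-self-adjoint and trace-free, that is, when $H$ is not unique.
\end{proof}

\section{Applications and consequences}
\subsection{Bounded Poisson metrics and harmonic metrics}
\begin{lemma}\label{energy}
Let $M$ be parabolic and $\Phi_K\in L^1$. If $H$ is a Poisson metric with $\det h=1$ and $|h|\in L^\infty$, then $|Dh|\in L^2$.
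\end{lemma}
\begin{proof}
Taking $F=\exp$ in \eqref{key} gives $\Delta\tr h\ge-2\tr(\Phi_Kh)+c|Dh|^2$ with $c>0$. Apply Lemma \ref{negl}(3) to the bounded function $\tr h$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{cor1}}}]
If $f\ge0$ is bounded and subharmonic, then so is $f^2$. Both are harmonic by Assumption \ref{ass}, so $f$ is constant. Thus $M$ is parabolic, and $K$ is admissible.

The functions $u_j=G_j|\Phi_K|$ are bounded and satisfy $\Delta u_j\ge-B\phi$ on $M$. Choose $i$ with $C(B)\int_{M\setminus M_i}\phi\le\frac12$. Then
\[
\sup u_j\le C(B)\Big(1+\|\phi\|_{L^1}\max_{\ol{M_i}}G|\Phi_K|\Big)+\frac12\sup u_j .
\]
So $G|\Phi_K|$ is bounded. By \eqref{estimate}, a Poisson metric with $\det h=1$ is asymptotic to $K$ if and only if $h$ is bounded. Theorem \ref{thm1} and Lemma \ref{energy} complete the proof.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{cor2}}}]
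Suppose that $H\sim K$ is harmonic. Then $\Delta\log\det h=-2\tr T_K$, so $\int\tr T_K=0$ by Lemma \ref{negl}(3). Polystability follows from Theorem \ref{thm1}, applied to $(\det h)^{-1/r}H$.

Conversely, let $H$ be given by Theorem \ref{thm1}. By Lemma \ref{scalar}(1) there is a negligible $f$ with $\Delta f=-\frac2r\tr T_K$. Then $e^fH$ is harmonic.
\end{proof}

\subsection{Optimality}
Suppose that on some open set $E$ has a frame $e_1,e_2$ with $De_1=0$ and $De_2=\beta e_1$, where $\beta$ is a real one-form. A metric $H$ has an orthonormal frame $e_1/a$, $(e_2+\xi e_1)/b$ with $a,b>0$. Put $w=w_H=\log(a/b)$. In this frame the off-diagonal entry of $D$ is $\alpha=e^w(d\xi+\beta)$. For the line $S$ spanned by $e_1$ we have $T_{H_S}=\Delta\log a$, while $\tr T_H=\Delta\log(ab)$. So if $H$ is Poisson, \eqref{gauss} gives the first of the equations
\begin{equation}\label{ranktwo}
\Delta w=|\alpha|^2,\qquad d(e^{-w}\alpha)=d\beta .
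\end{equation}
The second holds by the definition of $\alpha$.

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm2}}}]
Let $e_1,e_2$ be the standard frame of the trivial bundle, and define $N$ by $Ne_1=0$ and $Ne_2=e_1$. Take disjoint closed balls $B,B'\subset M_1$, and real one-forms $\beta_0,\beta_0'$ which are supported in $B,B'$ respectively and are not closed. Put $D_0=d+\beta_0N+\beta_0'N^t$.

Every connection which equals $D_0$ on $M_1$ is simple. Indeed, an invariant line bundle is preserved by the curvature, so it is spanned by $e_1$ at some point of $B$. By parallel transport it is spanned by $e_1$ on the connected set $M_1\setminus B'$. In the same way it is spanned by $e_2$ on $M_1\setminus B$, which is absurd. In particular, $D_0$ is a bundle of the kind required in (1).

(1) Let $e_1,e_2$ now be a parallel frame of the given bundle near infinity, and let $K_0$ be a metric for which it is orthonormal near infinity. If $G\phi<\infty$, put $f=\sqrt2G\phi$. Otherwise choose any solution of $\Delta f=-\sqrt2\phi$; the Laplacian is surjective on $C^\infty(M)$ for every connected noncompact $M$ \cite{Ma,Ar}. Choose $K$ with $\det K=\det K_0$ and $K=\diag(e^f,e^{-f})$ near infinity. There we have $|\Phi_K|=\phi$ and $w_K=f$.

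Suppose that $H\sim K$ is Poisson. Then $w_H-f$, extended smoothly to $M$, is negligible. By \eqref{ranktwo}, $\Delta(w_H-f)\ge\sqrt2\phi$ near infinity. Lemma \ref{negl}(3) gives $G\phi<\infty$.

If $G\phi<\infty$, then $K\sim K_0$, so Theorem \ref{thm1} gives the same metric $H$ for $K$ and for $K_0$. Since $\Phi_{K_0}$ has compact support, $\dist(H,K_0)$ is bounded. Therefore
\[
\dist(H,K)=\sqrt2f+O(1)=2G|\Phi_K|+O(1).
\]

(2) For $j\ge2$, choose neighborhoods $U_j\Subset M_{j+1}\setminus\ol{M_{j-1}}$ of $\pa M_j$ which are pairwise disjoint. Choose real one-forms $\beta_j$, compactly supported in $U_j$, such that $d\beta_j$ has no zero on $\pa M_j$. If $n=\dim M=2$, take a cut-off of $t\,d\vartheta$ in collar coordinates $(t,\vartheta)$. If $n\ge3$, take finitely many forms whose differentials span $\Lambda^2T^\ast M$ along $\pa M_j$. Since $\binom n2>n-1$, a generic linear combination works by Sard's theorem.

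Put $D=D_0+\sum_{j\ge2}t_j\beta_jN$, with constants $t_j\ge1$ to be chosen. This connection is simple. Suppose that it has a Poisson metric. Then \eqref{ranktwo} holds outside $B\cup B'$, with $\beta=\sum t_j\beta_j$. We first derive an upper bound for $w$, of Keller-Osserman type.

Fix a cut-off function $0\le\zeta\le1$, supported in $U_j\cap\{d\beta_j\ne0\}$ and equal to $1$ near $\pa M_j$. The constants below depend only on $g$, $\beta_j$ and $\zeta$. Multiply $\Delta w=|\alpha|^2$ by $\zeta^4e^w$ and integrate by parts. This gives
\[
\int\zeta^4e^w(|\alpha|^2+|dw|^2)\le C\int\zeta^2e^w .
\]
Next, pair the second equation in \eqref{ranktwo} with $\zeta^4e^{2w}d\beta_j/|d\beta_j|^2$ and integrate by parts. Using the previous inequality, we find
\[
t_j\int\zeta^4e^{2w}\le C\int e^w|\alpha|(\zeta^4|dw|+\zeta^3)\le C\int\zeta^2e^w\le C\Big(\int\zeta^4e^{2w}\Big)^{1/2}.
\]
Thus $\|\zeta^2e^w\|_{L^2}\le C/t_j$. Since $e^w$ is subharmonic, we conclude that
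\begin{equation}\label{keller}
w\le\log(C_j/t_j)\quad\text{on }\pa M_j,
\end{equation}
where $C_j$ depends neither on the metric nor on the numbers $t_i$.

Fix a point $x$ in a component of $M\setminus\ol{M_1}$ which is not relatively compact. Let $\gamma_j$ be the harmonic function on $M_j\setminus\ol{M_1}$ which is $0$ on $\pa M_1$ and $1$ on $\pa M_j$. Then $\gamma_j(x)>0$ whenever $x\in M_j$. For these $j$, choose $t_j$ so large that $\log(C_j/t_j)\le-j/\gamma_j(x)$. By \eqref{keller} and the maximum principle,
\[
w(x)\le\max_{\pa M_1}w^+-j
\]
for all large $j$. This is a contradiction.
\end{proof}

\subsection{Higgs bundles}
A saturated Higgs subsheaf $S$ is a sub-bundle outside an analytic set $\Sigma$ of complex codimension at least two. Its normalized degree is defined by integrating over $M\setminus\Sigma$. In the definition of polystability, the summands are Higgs sub-bundles.

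\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm3}}}]
The connection enters the proofs of Theorem \ref{thm1} and its corollaries in five places. We give the replacement for each.

(a) \emph{The identities.} By \cite[Lemma 3.1]{Si88}, formula \eqref{difference} becomes
\begin{equation}\label{higgsdiff}
T_H-T_K=-\sqrt{-1}\Lambda D''(h^{-1}D_K'h).
\end{equation}
We have $\tr(h^{-1}D'_Kh\,f(s))=\pa\tr F(s)$ and $-\sqrt{-1}\Lambda\ol\pa\pa=\frac12\Delta$. Also $D'_Ks=(\ol\pa_Es)^\ast-[\theta,s]^\ast$, so the chain rule gives
\[
\sqrt{-1}\Lambda\tr\big(h^{-1}D'_Kh\wedge D''f(s)\big)=\sum_{a,b}\Theta(\lambda_a-\lambda_b)f[\lambda_a,\lambda_b]\,|(D''s)_{ab}|^2 .
\]
Pairing \eqref{higgsdiff} with $f(s)$ proves \eqref{key} with $\sqrt2D''$ in place of $D$. Then \eqref{subh} follows as before, since $|du|^2=2|\ol\pa u|^2$ for real $u$. In place of \eqref{gauss}, the Gauss-Codazzi equation says that $T_{K_S}-\pi_KT_K\pi_K$ is nonnegative with trace $|D''\pi_K|^2$, see \cite[Lemma 3.2]{Si88}. This is all that was used.

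(b) \emph{The Dirichlet problem and compactness.} On $\ol{M_j}$ there is a unique metric with $T_H=0$ and boundary value $K$. This is due to Donaldson \cite{Do92} for $\theta=0$, and is \cite[Theorem 5.1]{ZZZ} in general. Multiplying by $(\det h)^{-1/r}$ gives Proposition \ref{dirichlet}. In Proposition \ref{compactness}, the Higgs field contributes only terms of order zero. The rescaled limit satisfies $\sum_i\pa_{\bar i}(\hat h^{-1}\pa_i\hat h)=0$ on $\mathbb C^n$, and so
\[
\Delta\hat h=4\sum_i\pa_{\bar i}\hat h\,\hat h^{-1}\pa_i\hat h\ge0,\qquad
\Delta\hat h^{-1}=4\sum_i\hat h^{-1}\pa_i\hat h\,\hat h^{-1}\pa_{\bar i}\hat h\,\hat h^{-1}\ge0 .
\]
These are the two inequalities that were needed.

(c) \emph{The destabilizing object.} For a self-adjoint $\sigma$ we have $|\pa_K\sigma|=|\ol\pa_E\sigma|$. So the proof of Proposition \ref{stablecase} again gives an orthogonal projection $\pi\in W^{1,2}_{\mathrm{loc}}$ which satisfies $(1-\pi)D''\pi=0$ and \eqref{destab}. By the regularity theorem of Uhlenbeck-Yau \cite{UY}, see also \cite[Proposition 5.8]{Si88}, such a projection agrees almost everywhere with the projection onto a saturated Higgs subsheaf.

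(d) \emph{Invariance of the degree.} We apply the proof of Proposition \ref{invariance} on $M'=M\setminus\Sigma$. The set $\Sigma$ is closed and polar, so $M'$ is connected and parabolic. It remains to check that $\dist(H,K)$ is negligible on $M'$ when $\det h=1$.

Negligibility does not depend on $q$, so we may assume $\supp q\subset M'$. By \eqref{subh} and Lemma \ref{negl}(2), we have $\dist(H,K)\le G\eta$, where $\eta=2|\Phi_H|+2|\Phi_K|+Cq\in L^1$. Let $G'$ be the Green operator of $M'$. By minimality, $G'\eta\le G\eta$. So $G'\eta$ is locally bounded near $\Sigma$, and it extends to a nonnegative solution of $Lu=\eta$ on $M$. Minimality on $M$ now gives $G'\eta=G\eta$. This function is negligible on $M'$ by Lemma \ref{green}.

(e) \emph{Splitting.} If $D''\pi_H=0$ on $M\setminus\Sigma$, then $\pi_H$ extends to $M$ by Hartogs' theorem, and it splits $E$ into Higgs sub-bundles. If $s$ is $H$-self-adjoint and $D''s=0$, then $D_H's=0$. Such an $s$ has constant eigenvalues, and $T_{He^s}=T_H$ by \eqref{higgsdiff}.

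With these replacements, the remaining arguments apply without change.
\end{proof}

\subsection{The nonabelian Hodge correspondence}
Suppose that $D=D''+D'_H$ for a Higgs structure $D''$. For an $H$-self-adjoint $s$, the terms $D_Hs$ and $[\psi_H,s]$ are self-adjoint and skew-adjoint respectively. Hence
\begin{equation}\label{same}
|Ds|_H^2=|D_Hs|_H^2+|[\psi_H,s]|_H^2=2|D''s|_H^2 .
\end{equation}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm4}}}]
(1) By Corollary \ref{cor2}, $\mathcal F_K$ is the set of flat connections which have a harmonic metric $H\sim K$. By Theorem \ref{thm3}, $\mathcal H_K$ is the set of Higgs structures for which $D''+D_H'$ is flat for some $H\sim K$. For a fixed $H$ on a Riemann surface, the maps
\[
D\mapsto D_H^{0,1}+\psi_H^{1,0},\qquad D''\mapsto D''+D'_H
\]
are inverse bijections between these two kinds of objects \cite{Hi87,Si92}.

It remains to see that neither map depends on $H$. For two choices $H$ and $H'$, the function $\log\det(H^{-1}H')$ is harmonic and negligible, hence constant. After scaling, Theorem \ref{thm1} or Theorem \ref{thm3} gives $H'=He^s$ with $s$ parallel. Then $\psi_{H'}=\psi_H$ in the first case, and $D'_{H'}=D'_H$ in the second. On each side, stability means that there is no nonzero parallel $s$ which is $H$-self-adjoint and trace-free. By \eqref{same}, the two conditions agree.

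(2) The one-form $\tr\psi_H=\tr\psi_K$ is closed, because $D$ is flat. Replace $D$ by $D-\frac1r\tr\psi_K\id_E$. This is again flat, with the same invariant sub-bundles and normalized degrees. Now $T_H=0$, $T_K=\Phi_K\in L^1$ and $D=D''+D_H'$.

Put $k=h^{-1}$. By Lemma \ref{energy}, $|Dk|\in L^2$. Let $T_K^{\mathrm{Higgs}}$ be the tensor of $K$ for the Higgs bundle. Interchanging $H$ and $K$ in \eqref{difference} and \eqref{higgsdiff}, we find
\begin{align*}
T_K&=\tfrac12k^{-1}\Div_D(\delta_Hk)+O(|Dk|^2),\\
T_K^{\mathrm{Higgs}}&=-k^{-1}\sqrt{-1}\Lambda D''D_H'k+O(|Dk|^2).
\end{align*}
Take adjoints with respect to $H$. Since $T_H=0$, we have $\Div_D(\delta_Hk)=-D^\ast Dk$. The K\"ahler identities for harmonic bundles \cite[Section 2]{Si92} give
\[
\sqrt{-1}\Lambda D''D'_Hk=(D_H')^\ast D_H'k=\tfrac12D^\ast Dk .
\]
So $|T_K^{\mathrm{Higgs}}-T_K|\le C|Dk|^2$, and $T_K^{\mathrm{Higgs}}\in L^1$.

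Since $H\sim K$ is Hermitian-Einstein, Theorem \ref{thm3} shows that the Higgs bundle is $K$-polystable. It is $K$-stable exactly when there is no nonzero trace-free $H$-self-adjoint $s$ with $D''s=0$. By \eqref{same} and Theorem \ref{thm1}, this holds exactly when $D$ is $K$-stable.
\end{proof}

\end{document}
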